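# The hopcount of critical first passage percolation on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2024, Bhamidi, Durrett and Huang studied first passage percolation on the configuration model when the zero-weight edges form a critical percolation. They determined when typical passage times stay bounded, and left open the behavior of the hopcount $H_n$, the least number of edges on an optimal path. We prove that $n^{-1/3}H_n$ converges in distribution whenever the law of the positive weights is regularly varying at zero. Up to scaling, the limit depends only on the index of regular variation and on the position in the critical window. It is built from the continuum critical random graph, and it is explicit for exponential weights. For weights in $\{0,1\}$ the behavior is different: $H_n=n^{\Theta+o(1)}$, where the exponent $\Theta\in[1/6,1/3)$ is random and its law is periodic in $\log\log n$.

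## 1. Introduction

First passage percolation (FPP) puts i.i.d. nonnegative weights on the edges of a graph and asks two questions about the optimal path between two vertices: how heavy is it, and how many edges does it have? The model is *critical* when the probability of a zero weight equals the bond percolation threshold.

On $\mathbb Z^2$, Zhang [24] discovered that critical passage times can be bounded or unbounded, and Damron, Lam and Wang [12] found the exact criterion. For the number of edges on a geodesic, Damron and Tang [13] and Bates, Harper, Shen and Sorensen [5] obtained polynomial lower and upper bounds, which do not match.

Bhamidi, Durrett and Huang [6] answered the first question on the configuration model. Passage times are tight exactly when the positive weights satisfy an integral test, and their limit is a local quantity. In [6, Section 3.2] they predict that other functionals feel the position in the critical window, and they single out the hopcount as the subject of work in progress. To our knowledge no result on it has appeared. This paper addresses that second question.

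### 1.1 Random graph setting

We use $O_{\mathbb P}$, $\Omega_{\mathbb P}$, $\Theta_{\mathbb P}$ and $o_{\mathbb P}$ in the usual sense, write "whp" for "with probability tending to one", and put $[k]=\{1,\dots,k\}$.

Let $\mathcal G_n$ be the configuration model on $[n]$. Vertices receive i.i.d. numbers of half-edges $d_v\sim D$, one half-edge is added if the total is odd, and the half-edges are matched uniformly.

**Assumption 1.1.**

(A1) $\mathbb P(D\ge2)=1$, $\mathbb P(D\ge3)>0$ and $\mathbb E D^3<\infty$. Put $\nu=\mathbb E[D(D-1)]/\mathbb ED$ and $p_c=1/\nu$.

(A2) For a fixed $\lambda\in\mathbb R$, each edge independently has weight $0$ with probability $p_n=p_c(1+\lambda n^{-1/3})$. Otherwise its weight has distribution function $F$, where $F(0)=0$.

The setting of [6] is the case $\lambda=0$, with slightly more than three moments. Let $T_n$ be the least weight of a path from $1$ to $2$, and call the minimizing paths *geodesics*. The *hopcount* $H_n$ is the least number of edges on a geodesic. Under (A1), vertices $1$ and $2$ lie whp in a component of size $n-o(n)$ [21]. Components of the graph of zero-weight edges are called *clusters*.

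### 1.2 Setting the stage

Two neighboring regimes are well understood.

(i) For positive continuous weights, the hopcount is of order $\log n$ and is asymptotically normal [7, 8]. This is the *weak disorder* regime.

(ii) In *strong disorder*, optimal paths follow the minimal spanning tree. Their length was predicted to be of order $n^{1/3}$ [10], and the tree has a scaling limit on the complete graph [2] and on the random 3-regular graph [3].

In critical FPP the largest clusters have diameter of order $n^{1/3}$. Whether a geodesic uses them, and how much of them it traverses, turns out to depend on $F$.

## 2. Results

Assumption 1.1 is in force throughout.

### 2.1 The scaling limit

Let $R^\lambda$ be the process $\mathsf B_t+\lambda t-t^2/2$ reflected at its running minimum, where $\mathsf B$ is a standard Brownian motion. Let $x_1>x_2>\cdots$ be the lengths of its excursions [4]. Let $\mathcal M_i$ be the continuum random graph component of [1], obtained from the tree coded by twice the $i$th excursion by finitely many identifications. Let $\Delta_i$ be the distance between two points sampled independently from the normalized mass measure of $\mathcal M_i$.

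Given $x=(x_i)$, and independently of everything else, give each pair $\{i,j\}\subset\mathbb N$ an independent exponential *level* $s_{ij}$ of rate $x_ix_j$.

- For $a>0$, let $\Gamma_a(i,j)$ be the vertex set of the path from $i$ to $j$ that minimizes $\sum s_e^{1/a}$.
- For $a=0$, use the minimal spanning tree path. That is, of two paths, reject the one containing the largest level in their symmetric difference.

Lemma 4.5 shows that these paths exist. Finally, set
$$\beta=\frac{\mathbb E[D(D-1)]}{\mathbb E[D(D-1)(D-2)]^{2/3}}.$$

**Theorem 2.1.** *Suppose that $F$ is regularly varying at zero with index $a\in[0,\infty)$. For almost every $x$, the set $\Gamma_a(i,j)$ converges in distribution in $\{0,1\}^{\mathbb N}$, as $i\ne j$ tend to infinity, to a random set $\Gamma_a$. The sum*
$$\mathcal H_{a,\lambda}=\sum_{k\in\Gamma_a}\Delta_k$$
*lies in $(0,\infty)$ almost surely, and*
$$\frac{H_n}{\beta n^{1/3}}\ \xrightarrow{d}\ \mathcal H_{a,\beta\lambda}.$$

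This covers exponential weights ($a=1$) and Zhang's family $F(t)\propto t^a$, which are the first two examples in [6]. When $a=1$ the limit has a simple description.

**Corollary 2.2.** *Let $\Pi$ be an independent Poisson process on $(0,\infty)$ with intensity $dt/t$. Then $\mathcal H_{1,\lambda}$ is distributed as the sum of the $\Delta_k$ over the excursions of $R^\lambda$ that contain a point of $\Pi$. Moreover, $\mathbb E\mathcal H_{1,\lambda}\to0$ as $\lambda\to-\infty$. In particular, the limit law depends on $\lambda$.*

### 2.2 General weight distributions

Call $F$ *doubling* if there is a constant $C_F$ such that
$$F(2t)\le C_F\,F(t/2)\qquad\text{for all }t>0. \tag{2.1}$$
Every $F$ that is regularly varying at zero is doubling.

**Theorem 2.3.**

*(a) For every $F$, $H_n=O_{\mathbb P}(n^{1/3})$.*

*(b) If $F$ is doubling, then $H_n=\Theta_{\mathbb P}(n^{1/3})$.*

*(c) If $F$ is continuous, then $H_n=\Omega_{\mathbb P}(n^{1/6})$.*

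### 2.3 Zero–one weights

Some hypothesis is needed in (b). Suppose that all positive weights equal $1$. Consider the branching process approximating the neighborhood of a vertex, and let $Z_k$ be the number of its edges leading from passage time $k$ to passage time $k+1$. By Lemma 6.1, $W=\lim 2^{-k}\log Z_k$ exists in $(0,\infty)$.

Let $W'$ be an independent copy of $W$. Choose the integers $k_1,k_2$ so that
$$X_n=\frac{2^{k_1}W}{\log n}\in\Big(\frac13,\frac23\Big],\qquad Y_n=\frac{2^{k_2}W'}{\log n}\in\Big(\frac13,\frac23\Big].$$
With $c=\mathbf 1\{x+y\le1\}$, define
$$\Theta(x,y)=\max\Big\{\frac{1-2^{-i}x-2^{-j}y}{i+j+c}\ :\ i,j\in\{0,1,2,\dots\},\ i+j+c\ge1\Big\}.$$

**Theorem 2.4.** *For weights in $\{0,1\}$, the graph can be coupled with $(W,W')$ so that*
$$\frac{\log H_n}{\log n}-\Theta(X_n,Y_n)\xrightarrow{\mathbb P}0,$$
*and $1/6\le\Theta(X_n,Y_n)<1/3$. Along any subsequence on which the fractional part of $\log_2\log n$ converges, $\log H_n/\log n$ converges in distribution to a limit without atoms.*

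So in this case the hopcount has no deterministic growth exponent. Table 1 summarizes the results.

| $F(t)$ near zero | Passage time [6] | Hopcount |
|---|---|---|
| $t^a$, or exponential | bounded | $n^{1/3}$, with a limit law |
| $\exp(-1/t^b)$ | bounded | between $n^{1/6}$ and $n^{1/3}$ |
| point mass at $1$ | unbounded | $n^{\Theta+o(1)}$, with $\Theta$ random |

*Table 1. The two functionals in critical FPP.*

## 3. Discussion and related work

### 3.1 Proof techniques and overview: bottlenecks

As in [6], we collapse each cluster to a vertex. Between two large clusters, FPP then converges to the model with levels $s_{ij}$. The difficulty is that vertices $1$ and $2$ lie in clusters of bounded size. A geodesic must climb through all intermediate scales, and for general $F$ the growth remembers the ages of all earlier clusters.

We show that this memory is lost. Clusters are discovered in size-biased order, whatever the weights are. Occasionally one appears that is far larger than everything discovered at its scale. We freeze this cluster, let its competitors run ahead, and then compare the two by switching half-edges. The conclusion is that every geodesic passes through the frozen cluster with probability close to one (Proposition 4.7). Since the cluster is selected by the size-biased order alone, its law depends asymptotically neither on the source nor on $F$.

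A separate estimate, valid for all $F$, shows that the first $\ell$ clusters are reached in $O_{\mathbb P}(\ell)$ hops (Lemma 4.3). This makes the initial climb negligible.

### 3.2 Related work and open problems

The picture of an optimal path as a chain of critical clusters appears in the physics literature [23]. Regeneration at an exceptionally productive vertex is also used by Eckhoff, Goodman, van der Hofstad and Nardi [17] on the complete graph. The description in Corollary 2.2 is related to the aggregation trees of Curien and Haas [11]. The periodicity in Theorem 2.4 has the same origin as the fluctuations of graph distances found in [18].

We do not determine the order of $H_n$ for continuous laws that are not doubling, such as the second row of Table 1. We expect random exponents there too.

## 4. Proofs: preliminary constructions and estimates

### 4.1 Overview

Sections 4.2 and 4.3 explore the graph one vertex at a time. Sections 4.4–4.6 condition on the clusters. Section 5 proves Theorem 2.1, and Section 6 proves the other results.

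We condition on the degrees throughout. Put $N=\sum_v d_v$ and $\nu_n=\sum_v d_v(d_v-1)/N$. By the strong laws of Kolmogorov and of Marcinkiewicz–Zygmund, the first three empirical moments converge almost surely, and
$$p_n\nu_n=1+\lambda n^{-1/3}+o(n^{-1/3}). \tag{4.1}$$

We generate the weights from uniform *labels* $U_e$. The weight of $e$ is $0$ if $U_e\le p_n$, and is $F^{-1}((U_e-p_n)/(1-p_n))$ otherwise.

### 4.2 Exploring the configuration model

**Construction 4.1.** Give every half-edge an independent uniform label, which is read when its vertex is discovered. In a *step*, we choose an unpaired half-edge $h$ at a discovered vertex and reveal its partner.

- If the partner's vertex is new, that vertex is discovered and its other half-edges are the *children* of $h$.
- Otherwise the step is a *collision*, and $h$ has no children.

An edge takes the label of whichever half was read first. Given the graph, the edge labels are then i.i.d., as in McDiarmid's coupling [20]. Given the history, the unpaired half-edges are uniformly matched.

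In Sections 4.2, 4.3 and 6.3, a half-edge is *zero* or *positive* according to its own label. A *round* pairs a positive half-edge and then, breadth first, all descendants reached from it through zero half-edges. The *load* is the sum of $d_v^2$ over the discovered vertices.

**Lemma 4.2.** *Fix $K\ge1$ and stop the exploration after $Kn^{2/3}$ steps. The following hold for large $n$, conditionally on the history, with $C=C(K)$.*

*(a) The half-edge about to be paired has a line of $r$ descendants with labels at most $p_n+\varepsilon$ with probability at most $C(\varepsilon+1/r+n^{-1/3})$.*

*(b) A round takes at least $s$ steps with probability at most $Cs^{-1/2}$. It reaches depth $r$ with probability at most $C/r$.*

*(c) Suppose the current load is at most $Kn^{2/3}$ and $1\le A\le\ell\le Kn^{1/3}$. The probability that the next $\ell$ rounds are completed while fewer than $\ell^2/A$ labels are read is at most $C/A$.*

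*Proof.* (a) A step produces at least $k\ge1$ children with probability at most $(1+Cn^{-1/3})N^{-1}\sum_{v:d_v>k}d_v$. So the descendants in question embed in a Galton–Watson tree whose offspring number has mean at most $1+\varepsilon'$, where $\varepsilon'=C(\varepsilon+n^{-1/3})$, and is at least $2$ with probability at least $c>0$. Its survival probabilities decrease and satisfy
$$q_{r+1}\le(1+\varepsilon')q_r-cq_r^2.$$
Hence $q_r\le C(\varepsilon'+1/r)$.

(b) Take $\varepsilon=0$ and $r=\lceil\sqrt s\rceil$. The first $r$ generations have expected size $O(r)$, so (a) and Markov's inequality give the first bound.

The second bound follows from (a) when $r\le3n^{1/3}$. For larger $r$ we argue as in [22]. The round must first reach depth $r/3$. Some generation between $r/3$ and $2r/3$ must then have at most $Cn^{2/3}/r$ members. The first such generation must survive for $r/3$ more generations. By (a), the probability of all this is at most $Cn^{-1/3}\cdot(n^{2/3}/r)\cdot n^{-1/3}$.

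(c) For each step, let $\xi$ be the number of zero children, minus $1$, minus a further $1$ if the step is a collision. Every zero child in a completed round is either chosen or hit in a collision. So the $\xi$'s of $\ell$ complete rounds sum to at most $-\ell$. If fewer than $\ell^2/A$ labels are read, these rounds take at most $s=2\ell^2/A$ steps.

When the load is $Q$, the variable $\xi$ has conditional mean at least $p_n\nu_n-1-CQ/n$ and bounded conditional second moment. Each step adds $O(1)$ to the expected load. The negative drift accumulated in $s$ steps therefore has mean at most $Csn^{-1/3}$. The inequalities of Markov and Kolmogorov bound the probability by
$$Csn^{-1/3}/\ell+Cs/\ell^2\le C/A.\qquad∎$$

We also record a path count. Let $S,S'$ be sets of unpaired half-edges after at most $Kn^{2/3}$ steps, and let $0\le k\le n^{1/3}$. Summing over vertices and half-edges gives
$$\mathbb E\,\#\{\text{paths from $S$ to $S'$ through $k$ distinct undiscovered vertices}\}\le C|S||S'|\nu_n^k/n. \tag{4.2}$$

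### 4.3 Depth of the smallest-weight graph

The *arrival time* of a half-edge is its weight plus the passage time from the source to its vertex. *Dijkstra's exploration* first finds the cluster of the source. It begins each later round with the unpaired positive half-edge of least arrival time, breaking ties in favor of the smaller label. Lines of descent are then geodesics.

**Lemma 4.3.** *For all $K,\varepsilon>0$ there is a constant $A$ with the following property. Let $\ell\to\infty$ with $\ell\le Kn^{1/3}$. With probability at least $1-\varepsilon-o(1)$, if the first $\ell$ clusters found from vertex $1$ contain at most $Kn^{2/3}$ vertices, then each of these vertices is joined to $1$ by a geodesic with at most $A\ell$ edges.*

*Proof.* Collisions have conditional probability $o(1)$ during the first $2Kn^{2/3}$ steps. So whp the clusters in question are found within that many steps and within $2\ell$ rounds, and we stop there.

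Fix a power of two $j\le2\ell$ and a parameter $B\ge1$. Call rounds $j+1,\dots,2j$ the *block*, and put $\varepsilon_j=8B/j$. We claim that the following three statements hold outside an event of probability $C/B+Cn^{-1/3}$.

1. *Every half-edge that is both read and chosen in the block has label at most $p_n+\varepsilon_j$.*

   This is trivial if $p_n+\varepsilon_j\ge1$. Otherwise Lemma 4.2(c) shows that at least $j^2/B$ labels are read in the first $j$ rounds. By a binomial estimate, at least $4j$ of them lie in $(p_n,p_n+\varepsilon_j]$. Mark the first $4j$ of these half-edges. Each is hit in a collision with probability $O(n^{-1/3})$, so we may assume that at most $j$ are hit. At most $2j$ are chosen. Thus a marked half-edge is available throughout the block. It has priority over any positive half-edge that is read later and has a larger label.

2. *At most $B^2$ rounds of the block are tall*, where a round is *tall* if its first half-edge has a line of $j$ descendants with labels at most $p_n+\varepsilon_j$.

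   By Lemma 4.2(a), the expected number of tall rounds is at most $CB$.

3. *No round of the block reaches depth $Bj$.*

   This follows from Lemma 4.2(b).

Consider the part of a line of descent that lies in the block. By statement 1, every round on it that starts more than $j$ edges before its end is tall. By statements 2 and 3, this part has at most $4B^3j$ edges.

Now take $B=B_0(2\ell/j)^{1/6}$ and sum over $j$. The error probabilities add up to $C/B_0+o(1)$, and the lengths add up to $CB_0^3\ell$. The initial cluster and the first round contribute $O_{\mathbb P}(1)$. ∎

### 4.4 The zero-weight clusters

Let $\mathcal C_1,\mathcal C_2,\dots$ be the clusters in decreasing order of size. Call $i$ the *rank* of $\mathcal C_i$. Its *mass* $m_i$ is the number of its half-edges that belong to positive edges. Let $\Delta_i^n$ be the distance in $\mathcal C_i$ between two such half-edges chosen uniformly.

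Given which half-edges belong to zero edges, these half-edges and the remaining ones are matched uniformly and independently.

We use the following result of Dhara, van der Hofstad, van Leeuwaarden and Sen [16, Theorems 1 and 2] and Bhamidi and Sen [9, Theorems 2.2 and 2.4].

> Suppose the empirical degree distribution of a configuration model converges, together with its third moment, to that of $D^0$, where $\mathbb P(D^0=1)>0$. Suppose also that $\sum d(d-1)/\sum d=1+\lambda n^{-1/3}+o(n^{-1/3})$. Put
> $$\mu_0=\mathbb ED^0,\qquad \sigma^2=\mathbb E[D^0(D^0-1)(D^0-2)]/\mu_0,\qquad \beta_0=\mu_0^{1/3}\sigma^{-4/3}.$$
> Then the component sizes, divided by $(\mu_0n/\sigma)^{2/3}$, converge in $\ell^2$ to $x$. The components, with the uniform probability measure and distances divided by $\beta_0n^{1/3}$, converge to $(\mathcal M_i)$ in the product Gromov–Hausdorff–Prokhorov topology. Both limits are taken at parameter $\beta_0\lambda$.

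The two convergences hold jointly, because the second is obtained in [9] by conditioning on the sizes, surpluses and degrees of the components.

**Proposition 4.4.** *There is $b>0$ such that, with $M_n=bn^{2/3}$, the sequence $x^n=(m_i/M_n)_i$ converges in distribution in $\ell^2$ to $x$. Jointly with this, the conditional law of $\Delta_i^n/(\beta n^{1/3})$ given the clusters converges to that of $\Delta_i$ given $\mathcal M_i$, for every $i$. The limits are at parameter $\beta\lambda$.*

*Proof.* The half-edges of zero edges form a uniform subset of size $p_nN+O_{\mathbb P}(\sqrt n)$. A second moment computation and (4.1) show that the quoted theorem applies, with $D^0\sim\mathrm{Bin}(D,p_c)$. For this law, $\beta_0=\beta$. It remains to replace vertex counts by masses.

Condition on the zero degrees, and explore a cluster breadth first from a vertex $v$. While $o(n)$ vertices have been found, the mass of the next new vertex has conditional mean $\nu-1+o(1)$ and bounded conditional second moment.

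Fix $K,\varepsilon>0$. By Kolmogorov's inequality, outside an event of probability $O(n^{-2/3})$, every ball around $v$ with at most $Kn^{2/3}$ vertices has mass within $\varepsilon n^{2/3}+d_v$ of $\nu-1$ times its size. The exceptional vertices $v$ carry only $O_{\mathbb P}(n^{1/3})$ half-edges in total.

It follows that $m_i=(\nu-1)|\mathcal C_i|+o_{\mathbb P}(n^{2/3})$. Applying the estimate at each end of a pair in turn shows that the two-point distance laws for mass and for vertex count agree asymptotically.

Finally, the tail bound in Lemma 4.2(b) gives
$$\mathbb E\sum_i m_i^2\,\mathbf 1\{|\mathcal C_i|\le s\}\le C\sum_vd_v^2\sqrt s\qquad(1\le s\le n^{2/3}).$$
Taking $s=\varepsilon n^{2/3}$ gives tightness in $\ell^2$. ∎

Janson and Spencer [19, Theorem 1.1] show that $\sum_ix_i\mathbf 1\{x_i\ge s\}$ has mean asymptotic to $(2/\pi s)^{1/2}$ and variance $O(s^{1/2})$ as $s\to0$. By Borel–Cantelli along $s=2^{-k}$, this sum is almost surely of order $s^{-1/2}$. Integrating in $s$, almost surely
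$$\sum_ix_i\min(1,x_i/s)\le C_xs^{-1/2}\quad\text{for all }s>0,\qquad\text{and}\qquad\sum_ix_i^{3/2}=\infty. \tag{4.3}$$

### 4.5 The collapsed graph

We now condition on the clusters. By Skorokhod's theorem, we treat the convergence in Proposition 4.4, and that of the cluster sizes, as deterministic.

Let $\mathbb G_n$ be the graph obtained by collapsing each $\mathcal C_i$ to a vertex $i$. It is a configuration model with degrees $m_i$. Rescale its labels to be uniform on $(0,1)$, so that the weights are $F^{-1}(U_e)$. Put
$$L=\sum_i m_i\asymp n,\qquad \omega=L/M_n\asymp n^{1/3}.$$
The *level* of an edge is $U_eM_n^2/L$. By the method of moments, the levels of the edges between fixed pairs $i\ne j$ converge to independent Poisson processes of rates $x_ix_j$.

Lemma 4.5 and Proposition 4.7 use only that $L\asymp n$, that $x^n\to x$ in $\ell^2$, and (4.3). They therefore remain valid if the limit is $x$ with a summable set of coordinates replaced by zero. The constant $C_x$ does not increase under this change.

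**Lemma 4.5.** *Let $F$ be doubling, and fix $i\ne j$.*

*(a) For every $\varepsilon>0$ there are $k$ and $s$ such that, with probability at least $1-\varepsilon-o(1)$, all geodesics from $i$ to $j$ stay in $[k]$ and use only levels at most $s$.*

*(b) If $F$ is regularly varying with index $a$, then whp the geodesic is unique. Its vertex set converges in distribution to $\Gamma_a(i,j)$, which is well defined.*

*Proof.* (a) The lowest level of an edge joining $i$ to $j$ is tight, and no edge of a geodesic is heavier than that edge. By (2.1), $F(F^{-1}(q))\le C_Fq$. So with probability close to one, geodesics use only levels below some constant $s$.

Put $\sigma_k=\sum_{l>k}(x_l^n)^2$. Choose $k_0\ge i,j$ so that $2s\sigma_{k_0}\le1/2$ for large $n$. A path from $i$ to $j$ that leaves $[k]$ contains a subpath with the following form: its ends lie in $[k_0]$, it has $r\ge1$ interior vertices, all outside $[k_0]$, and one of these is outside $[k]$.

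Whp fewer than $L/8$ edges have level at most $s$, so only $r<L/8$ matters. Each pairing then has probability at most $2/L$. The expected number of such subpaths with all levels at most $s$ is at most
$$\Big(\sum_{l\le k_0}x_l^n\Big)^2\sum_{r\ge1}r(2s)^{r+1}\sigma_k\,\sigma_{k_0}^{r-1}\le C\sigma_k,$$
which is small for large $k$. The same count in the limit model shows that only finitely many paths compete for $\Gamma_a(i,j)$.

(b) If $a>0$, then $F^{-1}(sq)/F^{-1}(q)\to s^{1/a}$ locally uniformly as $q\to0$. If $a=0$, then $F^{-1}(sq)/F^{-1}(s'q)\to0$ whenever $s<s'$. The limiting levels have continuous laws, so the optimal path in $[k]$ is whp unique and converges. ∎

### 4.6 Bottlenecks

**Construction 4.6.** Run Dijkstra's exploration on $\mathbb G_n$ from a source $u$, with labels on half-edges as before. Write $w_h$ for the weight of a half-edge $h$, and $\tau_h$ for the time at which its cluster is found.

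We generate the matching as follows. Give each $i\ne u$ an independent exponential *clock* $E_i$ of rate $x_i^n$. At each step, first decide with the correct probability whether a collision occurs, and if so choose its partner uniformly. If not, take a uniform half-edge of the undiscovered cluster with the smallest clock.

Thus clusters are found in the order of their clocks, which are independent of the weights. Since $\sum_i(x_i^n)^2$ is bounded, the number of clocks below $t$ is $(1+o_{\mathbb P}(1))t\omega$, uniformly on compact subsets of $(0,\infty)$.

Given $\Lambda\ge1$ and $\delta>0$, the *bottleneck* $I$ is the cluster with the smallest clock among those satisfying
$$\delta\le E_i\le(x_i^n/\Lambda)^{1/2}.$$
If there is none, put $E_I=\infty$. Since $x_I^n\ge\Lambda\delta^2$, the rank of $I$ is bounded.

**Proposition 4.7.** *Let $F$ be doubling and $\varepsilon>0$. There are $\Lambda$ and $\theta_0$, depending only on $\varepsilon$, $C_F$, $C_x$ and $x_1$, with the following property. For $0<\delta<\theta\le\theta_0$, any source $u$ with $x_u^n\le\delta^2$, and any target $v\neq u$,*
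$$\limsup_n\mathbb P(E_I\le\theta\text{ and some geodesic from $u$ to $v$ avoids }I)\le\varepsilon.$$
*Moreover, $\lim_{\delta\to0}\liminf_n\mathbb P(E_I\le\theta)=1$.*

*Proof.* The events $\{E_i\le\min(\theta,(x_i/\Lambda)^{1/2})\}$ are independent, and their probabilities have an infinite sum by (4.3). This gives the last assertion.

We choose large constants in the order $B$, $K=4B$, $A$, $\Lambda$, and then choose $\theta_0$. Write $t=E_I\in[\delta,\theta]$, and let $\tau$ be the time at which $I$ is found.

At time $\tau$ we *freeze* $I$: its labels are read, but its half-edges are never chosen. We continue until every cluster with clock at most $Kt$ has been found, or no half-edge can be chosen. Call $u$ and the clusters other than $I$ with clocks at most $Kt$ *old*. For old clusters, the exploration computes passage times from $u$ along paths that avoid $I$.

*Step 1: the clocks.* The target has clock at most $K\theta$ with probability at most $2x_1K\theta_0$, and we discard this event.

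Given $I$ and $t$, each other clock is conditioned only to avoid a subinterval of $[0,t]$. It is therefore at most $Kt$ with probability at most $Ktx_j^n$. Put $s=(A-1)t^2$. By Markov's inequality and (4.3),
$$\mathbb P\Big(\sum_{j\ne I,u}\min(x_j^n,s)\mathbf 1\{E_j\le Kt\}\ge s\ \Big|\ I,t\Big)\le2KtC_xs^{-1/2}=\frac{2KC_x}{\sqrt{A-1}}.$$
So we may assume that the old clusters have total mass at most
$$Q:=At^2M_n,\qquad\text{whereas}\qquad m_I\ge\Lambda Q/A. \tag{4.4}$$
Whp there are at most $2t\omega$ clocks below $t$, and at least $2Bt\omega$ clocks in $(t,Kt]$. Condition on clocks with these properties.

*Step 2: the weights.* Let $N^+$ count the half-edges in clusters found before $I$ that are unpaired at time $\tau$ and satisfy $w_h\le2(\tau-\tau_h)$. We claim that
$$\mathbb EN^+\le CC_F\,t\omega. \tag{4.5}$$

Fix $h$, and run the exploration with the same randomness but never choosing $h$. If this run finds $I$ with $h$ discovered and still unpaired, let $e_h$ be its value of $\tau-\tau_h$. Otherwise put $e_h=0$. Then $e_h$ is independent of $w_h$, and the two runs agree until $h$ is chosen.

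Hence $h$ can be counted in $N^+$ only if $w_h\le2e_h$. On the other hand, if $w_h\le e_h/2$, then $h$ is chosen before $I$ is found. By (2.1),
$$\mathbb P(h\text{ is counted})\le\mathbb EF(2e_h)\le C_F\,\mathbb EF(e_h/2)\le C_F\,\mathbb P(h\text{ is chosen before $I$ is found}).$$
Collisions have probability $o(1)$, so the expected number of steps is at most $Ct\omega$. Summing over $h$ proves (4.5).

Daniels' inequality [14] says that the empirical distribution function of i.i.d. uniform variables exceeds $B$ times the identity somewhere with probability at most $1/B$. So outside an event of probability $C/B$,
$$N^+\le Bt\omega,\qquad\#\{h\text{ old}:w_h\le r\}\le BQF(r)\quad\text{for all }r. \tag{4.6}$$

*Step 3: the frozen cluster dominates.* Let $\mathcal N(r)$ count the old half-edges that are not paired by the step that finds $I$ and have arrival time at most $\tau+r$. Each of them is counted in $N^+$ or has weight at most $2r$. Therefore
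$$\mathcal N(r)\le Bt\omega+BQF(2r).$$

Suppose an old half-edge $h$ is still unpaired at the end, with arrival time $\tau+r$. At least $2Bt\omega$ clusters were found after $I$, all through old half-edges arriving no later than $h$. So $\mathcal N(r)\ge2Bt\omega$. It follows that
$$QF(2r)\ge t\omega,\qquad\mathcal N(r)\le2BQF(2r).$$
In particular $r>0$. By (2.1) and (4.4), $m_IF(r/2)$ is at least a constant times $n^{1/3}$.

Only $O_{\mathbb P}(1)$ half-edges of $I$ have been paired. By Chernoff's bound on a geometric grid, whp the following holds simultaneously for all such $r$: the number of unpaired half-edges of $I$ with weight at most $r/2$ is at least
$$\tfrac12m_IF(r/2)\ge\frac{\Lambda}{4ABC_F}\,\mathcal N(r).$$
Put $J=\lfloor\Lambda/(4ABC_F)\rfloor$. Going through the unpaired old half-edges in order of arrival, we can assign to each one $J$ *companions* in $I$. The companions are unpaired, have strictly earlier arrival times, and are never assigned twice.

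*Step 4: switching.* Now condition only on the history. It contains no information on the remaining clocks except that they exceed $Kt$, so the unpaired half-edges are uniformly matched.

For an unpaired explored half-edge $g$, let $Y_g$ be the passage time from its partner to $v$ using only unexplored clusters. Put $Y_g=\infty$ if the partner is explored. Let
$$V_g=\tau_g+w_g+Y_g.$$
The passage time from $u$ to $v$ is at most $\min_gV_g$. If a geodesic avoids $I$, consider its last exit from the explored set. This exit is through an old half-edge $h$, and $V_h$ is finite and minimal.

Let $h'$ be a companion of such an $h$. Since $h'$ arrives earlier and $V_h\le V_{h'}$, we have $Y_h<Y_{h'}$. Transposing $h$ and $h'$ in the matching preserves the law, exchanges $Y_h$ and $Y_{h'}$, and changes no other $Y_g$. After the transposition, $h'$ is the unique minimizer of $V$. Hence
$$\mathbb P(h\text{ is a finite minimizer})\le\mathbb P(h'\text{ is the unique minimizer}).$$
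Sum over $h$ and its companions. The events on the right are disjoint, so some geodesic avoids $I$ with probability at most $1/J$. Taking $\Lambda$ large finishes the proof. ∎

## 5. Proof of Theorem 2.1

Let $u$ and $v$ be the clusters of vertices $1$ and $2$. Their masses are $O_{\mathbb P}(1)$, and whp they are distinct and connected. Geodesics in $\mathcal G_n$ project to geodesics in $\mathbb G_n$.

### 5.1 Step 1: the large clusters on the geodesic

Fix $k$ and $\varepsilon$. Apply Proposition 4.7, with $\theta$ so small that $\theta\sum_{i\le k}x_i\le\varepsilon$, and with $\delta$ small. Explore from $u$ until $I$ is found. Let $\mathcal O$ be the set of clusters found earlier, including $u$.

Couple the clocks for different $n$ so that $x_i^nE_i$ does not depend on $n$. Then $I$ and $\mathcal O$ converge to the corresponding objects defined from $x$, and $\sum_{i\in\mathcal O}x_i<\infty$.

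The half-edges matched into $\mathcal O$ form a uniform set of size $O_{\mathbb P}(n^{2/3})$. Given this set and the history, $\mathbb G_n\setminus\mathcal O$ is a configuration model with i.i.d. labels. Its normalized degrees converge in $\ell^2$ to $x$ with the coordinates in $\mathcal O$ set to zero.

A geodesic that has reached $I$ never returns to $\mathcal O$. So we may apply Proposition 4.7 again in $\mathbb G_n\setminus\mathcal O$, with source $v$, target $I$, fresh clocks, and a sufficiently small value of $\delta$. Call the resulting objects $I'$ and $\mathcal O'$. Outside an event of probability $C\varepsilon+o(1)$, the following holds.

> **(5.1)** Every geodesic from $u$ to $v$ consists of a path through $\mathcal O$, a geodesic from $I$ to $I'$ in $\mathbb G_n\setminus(\mathcal O\cup\mathcal O')$, and a path through $\mathcal O'$. The set $[k]$ is disjoint from $\mathcal O\cup\mathcal O'\cup\{I,I'\}$.

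So far we have used only that $F$ is doubling. By Lemma 4.5(b), the middle geodesic is whp unique and converges in distribution. Its limit is defined in terms of $x$, the limiting clocks and the levels.

Since $\varepsilon$ is arbitrary, we draw two conclusions.

- Whp, all geodesics enter and leave the clusters in $[k]$ through the same half-edges.
- The set $\Gamma^{n,k}$ of clusters in $[k]$ that they visit has a law whose subsequential limits are within $C\varepsilon$ of each other in total variation. Hence it converges.

The limits are consistent in $k$, and so define a random set $\Gamma_a\subset\mathbb N$.

The same argument applies with $u,v$ replaced by fixed clusters $i,j$ of sufficiently large rank. The limiting construction changes only in that $i$ and $j$ are deleted. The two bottlenecks and the path between them involve finitely many clusters, so the deletion affects them with probability tending to zero as $i,j\to\infty$. By Lemma 4.5(b), the geodesic from $i$ to $j$ converges to $\Gamma_a(i,j)$. Therefore $\Gamma_a(i,j)$ converges in distribution to $\Gamma_a$.

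### 5.2 Step 2: the small clusters are negligible

Take a geodesic with $H_n$ edges, and let $H_{n,k}$ be the number of its edges inside $\mathcal C_1,\dots,\mathcal C_k$. We claim that for every $\eta>0$,
$$\lim_{k\to\infty}\limsup_n\mathbb P(H_n-H_{n,k}>\eta n^{1/3})=0. \tag{5.2}$$

Apply Proposition 4.7 in $\mathbb G_n$ from $u$, and separately from $v$. With probability close to one, we obtain clusters $I_u$ and $I_v$ of bounded rank that lie on every geodesic.

The cluster $I_u$ is whp among the first $2\theta\omega$ clusters found from $u$. The clusters with clock at most $\theta$ contain on average at most
$$\theta\sum_ix_i^n|\mathcal C_i|=O(\theta n^{2/3})$$
vertices. We average over the clusters and apply Lemma 4.3, whose constant does not depend on $\theta$. With probability close to one, every vertex of $I_u$ is joined to $1$ by a geodesic with at most $C\theta n^{1/3}$ edges.

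By minimality, our geodesic then has at most $C\theta n^{1/3}$ edges up to its last vertex in $I_u$. The same holds at the other end. By Lemma 4.5(a), for large $k$ the remaining part stays in $[k]$ with probability close to one. It then contains fewer than $k$ positive edges. Taking $\theta$ small proves (5.2).

### 5.3 Step 3: conclusion

The law of $\mathbb G_n$ is invariant under permutations of the half-edges within each cluster. So, given $\Gamma^{n,k}$, the entry and exit points of the clusters in it are independent uniform pairs, up to an event of probability $o(1)$. By Step 1 and Proposition 4.4,
$$\frac{H_{n,k}}{\beta n^{1/3}}\xrightarrow{d}\sum_{i\in\Gamma_a\cap[k]}\Delta_i.$$
Letting $k\to\infty$ and using (5.2) gives the asserted convergence. The limit is finite and positive by Theorem 2.3(b), whose proof below does not use Theorem 2.1. ∎

## 6. Proofs of the remaining results

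### 6.1 Proof of Corollary 2.2

For $a=1$ the weights are independent exponentials of rates $x_kx_l$. Run Dijkstra's algorithm from $i$ on a finite set of vertices. By memorylessness, vertices are found in the order of independent clocks $E_k$ of rates $x_k$. Each vertex attaches to an earlier one chosen with probability proportional to $x$.

Scan the vertices backward from the target $j$. Each $k$ found between $i$ and $j$ is an ancestor of $j$, independently, with probability $x_k$ divided by the total mass found up to and including $k$.

Let the finite set increase to $\mathbb N$, and then let $i,j\to\infty$. Given the clocks, $\Gamma_1$ contains each $k$ independently with probability
$$x_k\Big/\sum_{l:E_l\le E_k}x_l.$$
The excursions of $R^\lambda$ occur in size-biased order and fill a set of full measure [4]. Given their lengths, their shapes are independent of their order [1]. An excursion $(g,d)$ is therefore selected with probability $1-g/d$. This is the probability that it contains a point of $\Pi$.

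Given the excursion, $\Delta_k$ has mean at most $4(d-g)^{-1}\int_g^dR^\lambda_t\,dt$. Hence
$$\mathbb E\mathcal H_{1,\lambda}\le4\int_0^\infty\mathbb ER_t^\lambda\,\frac{dt}t.$$
For $\lambda<0$, comparison with Brownian motion with constant drift $-(|\lambda|+t/2)$ gives
$$\mathbb ER_t^\lambda\le\min\{\sqrt t,\ (2|\lambda|+t)^{-1}\}.$$
The integral therefore tends to zero as $\lambda\to-\infty$. Since $\mathcal H_{1,\lambda}>0$, its law cannot be constant in $\lambda$. ∎

### 6.2 Proof of Theorem 2.3

Let $r_u$ and $r_v$ be the passage times from $u$ and $v$ to $\mathcal C_1$. Then $T_n\le r_u+r_v$.

**(a)** The clock of $\mathcal C_1$ is tight. So from either source, $\mathcal C_1$ is among the first $O_{\mathbb P}(n^{1/3})$ clusters found, and these contain $O_{\mathbb P}(n^{2/3})$ vertices. By Lemma 4.3, all these vertices are reached by geodesics with $O_{\mathbb P}(n^{1/3})$ edges.

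If $T_n=r_u+r_v$, join two such geodesics at a vertex of $\mathcal C_1$. Otherwise take any geodesic from $1$ to $2$, and let $y$ be its last vertex at passage time less than $r_u$ from $1$. The next vertex, if there is one, is at passage time less than $r_v$ from $2$. Replace the two pieces by the short geodesics.

**(b)** By Proposition 4.7 there is $k$ such that, with probability close to one, some cluster in $[k]$ lies on every geodesic. Apply (5.1) with this $k$. The cluster is then interior to the middle geodesic.

By Lemma 4.5(a), it is entered and left through edges of bounded level that join clusters of bounded rank. There are $O_{\mathbb P}(1)$ such edges, and their ends are uniformly placed in their clusters. Since $\Delta_i>0$ almost surely, any two of these ends in one cluster are at distance $\Omega_{\mathbb P}(n^{1/3})$.

**(c)** Since $F$ is continuous, all geodesics between two given clusters almost surely use the same positive edges. If the geodesic from $u$ to $v$ visits $\mathcal C_1$, it enters and leaves at uniform half-edges, and so has $\Omega_{\mathbb P}(n^{1/3})$ edges.

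Otherwise $T_n<r_u+r_v$. Let $\mathcal O$ be the set of clusters found from $u$ before $\mathcal C_1$. Whp $v\notin\mathcal O$. Let $\mathcal O'$ be the set found from $v$ before $\mathcal C_1$ in $\mathbb G_n\setminus\mathcal O$. As in (a), the geodesic crosses a single edge $\{g,g'\}$ from $\mathcal O$ to $\mathcal O'$.

Fix $1\le H\le n^{1/3}$. Let $S$ consist of the half-edges of $u$, together with the half-edges of $\mathcal O$ within distance $H$ of the half-edge through which their cluster was found. Define $S'$ in the same way from $v$ and $\mathcal O'$. If $H_n\le H$, then $g\in S$ and $g'\in S'$.

Let $P_H$ be the number of ordered pairs of half-edges joined by a zero path with at most $H$ edges. The count behind (4.2) gives $\mathbb EP_H\le CnH$.

In either exploration, a given half-edge is the entry point of its cluster before clock time $t$ with probability at most $t/M_n$. Since the clocks of $\mathcal C_1$ are tight,
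$$|S|=O_{\mathbb P}(P_H/M_n)=O_{\mathbb P}(n^{1/3}H).$$
Given the first exploration, an outside half-edge is matched into $S$ with probability at most $2|S|/L$. Reveal these matchings, and then run the second exploration up to clock time $t$. The expected number of half-edges of $S'$ matched into $S$ is at most
$$\Big(m_v+\frac{tP_H}{M_n}\Big)\frac{2|S|}L=O_{\mathbb P}(H^2n^{-1/3}).$$
Taking $H$ to be a small multiple of $n^{1/6}$ proves (c). ∎

### 6.3 Proof of Theorem 2.4

**Lemma 6.1.** *The limit $W$ exists in $(0,\infty)$ almost surely, and its law has no atoms.*

*Proof.* The process $(Z_k)$ is a Galton–Watson process, and it survives because $D\ge2$. Its offspring variable counts the positive edges leaving a critical cluster of finite offspring variance, so its tail is of order $s^{-1/2}$; see [6, Section 4.3]. For such a tail, Davies [15] proves that $2^{-k}\log Z_k$ converges almost surely to a finite limit that is positive on survival.

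The tail also gives, outside an event of probability $C(\log z)^{-1/2}$ given $Z_k=z$,
$$z^2/\log^2z\le Z_{k+1}\le z^2\log^2z. \tag{6.1}$$
Let $W^\circ$ be the limit for a single ancestor. The limit for $z$ ancestors is the maximum of $z$ copies of $W^\circ$. By iterating (6.1), this maximum is $(1+o_{\mathbb P}(1))\log z$. Hence $-\log\mathbb P(W^\circ>s)\sim s$.

Fix $w>0$, and put $q_k=\mathbb P(W^\circ>2^kw)$ and $q_k'=\mathbb P(W^\circ\ge2^kw)$. Conditioning on the first generation gives $q_k\asymp q_{k+1}^{1/2}$, and likewise for $q_k'$. So both logarithms equal $-2^kw+O(1)$, and $q_k'\le Cq_k$. Therefore
$$\mathbb P(W=w\mid Z_0,\dots,Z_k)=(1-q_k)^{Z_k}-(1-q_k')^{Z_k}$$
stays bounded away from $1$. Lévy's zero–one law gives $\mathbb P(W=w)=0$. ∎

*The range of $\Theta$.* For $x\le2/3$ and every $i\ge0$ we have $2^{-i}x+i/3\ge x$. Also $x+y+c/3>1$. Together these give $\Theta<1/3$. Taking $i=j=1$ gives $\Theta\ge1/6$, so the maximum is attained with $i+j+c\le6$.

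On each side of the line $x+y=1$, the function $\Theta$ is continuous and strictly decreasing in each variable. By Lemma 6.1, the statement about subsequences therefore follows from the coupling, which we now construct.

*Growth of the generations.* Use Construction 4.1 from the two sources. Generation $0$ is the cluster of the source. Generation $k+1$ consists of the rounds started from the positive half-edges of generation $k$.

Choose $k_0\to\infty$ so slowly that whp the first $k_0$ generations agree with two independent copies of the branching process. These generations determine $W$ and $W'$ up to $o_{\mathbb P}(1)$. By Lemma 6.1, after discarding an event of small probability, $(X_n,Y_n)$ stays a fixed distance from the line $x+y=1$ and from the boundary of the square. We may thus treat $k_1,k_2,c$, and $X_n,Y_n$ up to $o(1)$, as known. We write $X,Y,\Theta$ for short.

While $z\le n^{1/3-\varepsilon}$, Lemma 4.2(b,c) gives (6.1) in the graph, both for the labels read in a generation and for its unpaired positive half-edges. Here we use that any given half-edge is hit in a collision with probability $O(n^{-1/3})$. The error probabilities for $k\ge k_0$ sum to $o(1)$. Hence whp, for each fixed $i\ge0$:

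> **(6.2)** When generation $k_1-i$ is complete, the first source has read $n^{2^{-i}X+o(1)}$ labels and has $n^{2^{-i}X+o(1)}$ unpaired positive half-edges. The same holds for the second source, with $k_2$ and $Y$.

*A short path of weight $k_1+k_2+1+c$.* Fix $\eta\in(\Theta,1/3)$ and a number $\bar z$ slightly below $2/3$. Explore fully up to generations $k_1-3$ and $k_2-3$. This takes at most $n^{1/12+o(1)}$ steps.

From a generation with $n^z$ unpaired positive half-edges, form the next one as follows. Run rounds in batches of $\ell=n^{\min(z,\eta)-o(1)}$, and abandon a batch once it has read $\ell^2/\log n$ labels. By Lemma 4.2(b,c), with probability $1-O(1/\log n)$ a batch reads this many labels and none of its rounds reaches depth $\ell\log n$.

Keep the successful batches, and stop if $n^{\bar z}$ labels have been read. Whp the new generation adds at most $n^{\eta+o(1)}$ hops, and its number of unpaired positive half-edges has exponent
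$$\min(2z,\ z+\eta,\ \bar z).$$
After three such generations, the first source has exponent
$$G_X=\min_{0\le i\le3}(2^{-i}X+i\eta),$$
and the second has the corresponding exponent $G_Y$. Since $\eta>\Theta$, we have $G_X+G_Y+c\eta>1$.

If $c=1$, say $G_X\le G_Y$. Then $G_Y>1/3$ and $G_X\ge\eta$. One more generation on the first side raises its exponent to $\min(G_X+\eta,\bar z)$, which exceeds $1-G_Y$ for a suitable $\bar z$.

In both cases the two final exponents have sum greater than $1$. So whp some edge joins the two sets of half-edges. This gives a path of weight at most $k_1+k_2+1+c$ with at most $n^{\eta+o(1)}$ edges.

*This path is a geodesic.* Explore fully up to generations $k_1-i$ and $k_2-j$. By (6.2), the expected number of edges joining the two explored sets is at most $n^{2^{-i}X+2^{-j}Y-1+o(1)}$.

If $2^{-i}X+2^{-j}Y<1$, then whp there are no such edges. The explored sets are then the true balls, and
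$$T_n\ge(k_1-i)+(k_2-j)+2.$$
Take $(i,j)=(0,1)$ if $c=0$, and $(i,j)=(0,0)$ if $c=1$. This shows that $T_n=k_1+k_2+1+c$ whp. Hence $H_n\le n^{\eta+o(1)}$.

*No geodesic is much shorter.* Let $(i,j)$ attain the maximum defining $\Theta$, put $m=i+j+c\ge1$, and explore as in the previous paragraph. Whp no edge joins the two balls.

A geodesic leaves the first ball and enters the second through edges of weight $1$. In between, it passes through $k\ge1$ undiscovered vertices and uses exactly $m-1$ positive edges. Fix $\eta<\Theta$. By (4.1), (4.2) and (6.2), the expected number of such connections with $k\le n^\eta$ is at most
$$n^{2^{-i}X+2^{-j}Y-1+o(1)}\sum_{k\le n^\eta}\binom{k-1}{m-1}\nu_n^k\,p_n^{k-m}\ \le\ n^{m(\eta-\Theta)+o(1)}.$$
This tends to zero, so whp $H_n>n^\eta$. ∎
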